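# The BBP transition for spiked multiplicative random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the largest eigenvalues of $\widehat A^{1/2}\widehat U\widehat B\widehat U^*\widehat A^{1/2}$, where $\widehat U$ is Haar orthogonal or unitary and both deterministic matrices carry finitely many spikes. Below the threshold the limit is Tracy–Widom. In the critical window it is the deformed law of Bloemendal and Virág. At any distance above that window, the outliers fluctuate like the eigenvalues of an explicit Gaussian matrix. This proves a prediction of Ding and Ji. We assume only that the upper edge is regular, and under this weaker hypothesis we also recover their bounds on the outlier locations.

## 1. Introduction

Principal component analysis looks for a low-rank signal among the largest eigenvalues of a noisy matrix. To decide whether an eigenvalue comes from the signal one needs its distribution, especially near the detection threshold. For Johnstone's spiked covariance model [15], this question led to the phase transition of Baik, Ben Arous and Péché (BBP) [2]. We answer it for

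$$\widehat{\mathcal Q}=\widehat Y\widehat Y^*,\qquad \widehat Y=\widehat A^{1/2}\widehat U\widehat B^{1/2},\tag{1.1}$$

where the only randomness is the Haar matrix $\widehat U$.

### 1.1. Related results

The critical laws were found in [2] for complex Wishart matrices. Bloemendal and Virág [6] constructed them for real and complex Gaussian models of every finite rank. Bykhovskaya, Gorin and Sodin [9] described the critical regime of several classical models through an Airy–Green function.

For (1.1), Belinschi, Bercovici, Capitaine and Février [4] located the outliers. Ding and Ji [13, Theorem 3.3] obtained rates of convergence down to the critical window, using their local law [12]. They assume that the spectra of $A$ and $B$ approach, at rate $N^{-1+\epsilon}$, one-interval densities on $(0,\infty)$ with edge exponents in $(-1,1)$. They predict Gaussian outliers and Tracy–Widom non-outliers [13, Section 1.2].

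Distributional results were known for neighbouring models. Ji and Park [14] proved the Tracy–Widom limit for the unspiked sum $A+UBU^*$ under similar edge and rate assumptions; see also [1]. Outlier fluctuations were obtained for random finite-rank perturbations of deterministic matrices [5] and for polynomials in Haar and finite-rank matrices [11].

### 1.2. Overview of the results

Theorem 3.1 extends the eigenvalue bounds of [13] to every regular upper edge. Atoms, several spectral intervals and zero eigenvalues are allowed, and no convergence rate is needed. Theorem 3.2 gives the law of the outliers throughout the supercritical range, including collisions between outliers of $\widehat A$ and of $\widehat B$. Theorem 3.3 gives the law at the edge for any number of critical spikes on either side. We do not revisit the sticking and eigenvector estimates of [13].

Our main external input is the recent theorem of Bourgade and Huang [7] that loop equations characterize the Airy process. It is used only for Theorem 3.3. We also borrow the following ideas:

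- Haar integration by parts and approximate subordination functions [3, 17];
- recursive moment estimates [16], in the lossless form of [8];
- two-resolvent bounds for eigenvector overlaps [10];
- the Airy–Green function [9].

Section 2 defines the model and Section 3 states the results. Section 4 proves the local laws and reduces the spikes to a matrix of fixed size. Sections 5 and 6 treat the outliers and the edge.

**Conventions.** We write $\beta=1$, $\mathbb F=\mathbb R$ in the orthogonal case and $\beta=2$, $\mathbb F=\mathbb C$ in the unitary case. We put $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The unnormalized Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$, the $L^m$ norm is $\|\cdot\|_m$, and $n_-$ counts negative eigenvalues. Constants in $\lesssim$, $\asymp$ and $O$ do not depend on $N$. High probability means probability at least $1-N^{-D}$ for every $D$ and large $N$. We write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le N^\epsilon Y$ with high probability for every $\epsilon>0$. The symbols $O_P$ and $o_P$ refer to tightness and convergence in probability.

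## 2. The spiked multiplicative model

### 2.1. Notation and assumptions

Let $A,B$ be nonzero, deterministic, nonnegative diagonal $N\times N$ matrices. The function $\psi_A(\omega)=\operatorname{tr}A(\omega-A)^{-1}$ is a decreasing bijection from $(\|A\|,\infty)$ to $(0,\infty)$. Let $K_A$ be its inverse. For $h>0$ put

$$\mathsf a=\frac{A}{K_A(h)-A},\qquad q=h(1+h),\qquad p_A=\frac{\operatorname{tr}\mathsf a^2-h^2}{q},\qquad K=\frac{h}{1+h}K_AK_B,\tag{2.1}$$

and define $\psi_B,K_B,\mathsf b,p_B$ in the same way. Thus $\operatorname{tr}\mathsf a=h$ and $\operatorname{tr}\mathsf a(1+\mathsf a)=q(1+p_A)$. Differentiation gives

$$\frac{K_A'}{K_A}=-\frac1{q(1+p_A)},\qquad \partial_h\mathsf a=\frac{\mathsf a(1+\mathsf a)}{q(1+p_A)},\qquad \frac{K'}{K}=\frac{p_Ap_B-1}{q(1+p_A)(1+p_B)}.\tag{2.2}$$

Since $h\operatorname{tr}\mathsf a^3\ge(\operatorname{tr}\mathsf a^2)^2$, we have $\partial_h\operatorname{tr}\mathsf a^2\ge2\operatorname{tr}\mathsf a^2/h$. Hence

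$$p_A'\ge p_A/q,\qquad p_B'\ge p_B/q.\tag{2.3}$$

In particular $K$ has at most one critical point.

**Assumption 2.1 (regular edge).** There is a constant $\tau>0$ such that, for all large $N$:

1. $\|A\|,\|B\|\le\tau^{-1}$ and $\operatorname{tr}A,\operatorname{tr}B\ge\tau$.
2. There is $h_*>0$ with $p_A(h_*)p_B(h_*)=1$, $K_A(h_*)\ge\|A\|+\tau$ and $K_B(h_*)\ge\|B\|+\tau$.

Define the edge and its scale by

$$E_+=K(h_*),\qquad \ell=\big(E_+^2K''(h_*)/2\big)^{1/3}N^{-2/3}.$$

For $x\ge E_+$ let $h_x\in(0,h_*]$ solve $K(h_x)=x$, and put $\omega_A(x)=K_A(h_x)$ and $\omega_B(x)=K_B(h_x)$. By multiplicativity of the $S$-transform, $E_+$ is the upper edge of the free multiplicative convolution of the spectral measures of $A$ and $B$. The functions $\omega_A,\omega_B$ are the subordination functions called $\Omega_B,\Omega_A$ in [13].

Some hypothesis is necessary: if $A$ is scalar, the unspiked eigenvalues are deterministic. The next statement shows how little ours asks.

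**Proposition 2.2.** Suppose that the spectral measures of $A,B$ converge weakly to compactly supported $\mu_1,\mu_2$, and that $\|A\|,\|B\|$ converge to $e_i=\max\operatorname{supp}\mu_i$. Assumption 2.1 holds if

$$\int\frac{\mathrm d\mu_i(t)}{(e_i-t)^2}=\infty\quad(i=1,2),\qquad \mu_1(\{e_1\})+\mu_2(\{e_2\})<1.$$

*Proof.* Define $\psi_i,K_i,p_i$ from $\mu_i$, and let $\bar h=\min_i\psi_i(e_i+)$. Neither measure is a point mass, so the $p_i$ are positive and increasing on $(0,\bar h)$.

If $\bar h<\infty$, one of the $p_i$ tends to infinity at $\bar h$. If $\bar h=\infty$, Cauchy–Schwarz on $[e_i-\epsilon,e_i]$ gives $\lim_{h\to\infty}p_i\ge\mu_i([e_i-\epsilon,e_i])^{-1}-1$ for every $\epsilon>0$.

In both cases $p_1p_2>1$ at some $h^\sharp<\bar h$. For large $N$ we then have $p_Ap_B>1$ at $h^\sharp$, while $p_Ap_B\to0$ as $h\to0$. So $h_*<h^\sharp$ exists, and $K_A(h_*)\ge K_A(h^\sharp)\to K_1(h^\sharp)>e_1$. The same holds for $B$. ∎

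### 2.2. The model

Fix $r\ge1$. Let $\widehat A=\Theta_A\oplus A$ and $\widehat B=\Theta_B\oplus B$, where

$$\Theta_B=\operatorname{diag}(\theta_1,\dots,\theta_r),\qquad \Theta_A=\operatorname{diag}(\theta_{r+1},\dots,\theta_{2r}).$$

The spikes $\theta_j\in[0,\tau^{-1}]$ are arbitrary and may depend on $N$. They need not exceed $\|A\|$ or $\|B\|$, so using the same $r$ on both sides loses nothing. Let $\widehat U$ be Haar of size $N+r$, and let $\widehat\lambda_1\ge\widehat\lambda_2\ge\cdots$ be the eigenvalues of (1.1).

For a spike of $\widehat A$ write $(\omega_j,p_j,\bar p_j)=(\omega_A,p_A,p_B)$. For a spike of $\widehat B$ interchange $A$ and $B$. The classical location $\gamma_j$ is the solution of $\omega_j(\gamma_j)=\theta_j$ if $\theta_j>\omega_j(E_+)$, and is $E_+$ otherwise.

## 3. Main results

Assumption 2.1 is in force from now on. Let $\gamma_{(1)}\ge\dots\ge\gamma_{(2r)}$ be the ordered classical locations, and put $\gamma_{(k)}=E_+$ for $k>2r$.

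**Theorem 3.1 (locations).** For every fixed $k$,

$$|\widehat\lambda_k-\gamma_{(k)}|\prec N^{-2/3}+N^{-1/2}(\gamma_{(k)}-E_+)^{1/4}.$$

The hypotheses of [13] imply those of Proposition 2.2. They also imply that $E_+$, the thresholds and the $\gamma_j$ are within $O(N^{-1+\epsilon})$ of the quantities defined by the limiting measures. Since $\gamma_j-E_+\asymp(\theta_j-\omega_j(E_+))_+^2$, Theorem 3.1 contains [13, Theorem 3.3].

For the next result, let $\mathsf G$ be a GOE or GUE matrix whose off-diagonal entries are standard $\mathbb F$-Gaussians and whose diagonal entries are $\mathcal N(0,2/\beta)$.

**Theorem 3.2 (outliers).** Let $x_0\le2\tau^{-2}$ satisfy $N^{2/3}(x_0-E_+)\to\infty$. Evaluate $q,p_A,p_B$ at $h_{x_0}$ and put

$$\sigma_N=x_0\sqrt{\frac{1-p_Ap_B}{Nq}}.$$

Suppose that $p_A,p_B$ converge and that $(\gamma_j-x_0)/\sigma_N\to d_j\in[-\infty,\infty]$ for every $j$. Let $n$ be the number of $j$ with $d_j=+\infty$, and let $\mathcal J=\{j:d_j\in\mathbb R\}$. Then

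$$\big((\widehat\lambda_{n+k}-x_0)/\sigma_N\big)_{1\le k\le|\mathcal J|}$$

converges in distribution to the decreasingly ordered eigenvalues of

$$\left(d_j\delta_{jk}+\sqrt{\frac{\varsigma_{jk}}{(1+\bar p_j)(1+\bar p_k)}}\;\mathsf G_{jk}\right)_{j,k\in\mathcal J}.$$

Here $\bar p_j$ is replaced by its limit, $\varsigma_{jk}=\bar p_j$ if the two spikes belong to the same matrix, and $\varsigma_{jk}=1$ otherwise.

For example, an isolated outlier of $\widehat A$ is asymptotically normal with mean $\gamma_j$ and variance

$$\frac{2}{\beta N}\,\frac{\gamma_j^2\,p_B(1-p_Ap_B)}{q(1+p_B)^2}.$$

We now recall the critical laws. Let $H_N$ be a GOE or GUE matrix with limiting spectrum $[-2,2]$, and let $\mathbf w$ be a finite list of real numbers. By [6, Theorem 1.2], the largest eigenvalues of $H_N+\sum_j(1+w_jN^{-1/3})\mathbf e_j\mathbf e_j^*$, centered at $2$ and multiplied by $N^{2/3}$, converge in finite-dimensional distributions. Call the limit $(\mathfrak a_k^{\mathbf w})_{k\ge1}$. For empty $\mathbf w$ it is the Airy$_\beta$ process $(\mathfrak a_k)$ [18], whose top point has the Tracy–Widom law.

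**Theorem 3.3 (edge).** Evaluate $q,p_j$ at $h_*$ and put $\nu_j=N\ell q(1+p_j)/E_+\asymp N^{1/3}$. Suppose that, for every $j$,

$$\nu_j\Big(\frac{\theta_j}{\omega_j(E_+)}-1\Big)\longrightarrow w_j\in[-\infty,\infty].$$

Let $n$ be the number of $j$ with $w_j=+\infty$, and let $\mathbf w$ list the finite $w_j$. Then, in finite-dimensional distributions,

$$\big((\widehat\lambda_{n+k}-E_+)/\ell\big)_{k\ge1}\Longrightarrow(\mathfrak a_k^{\mathbf w})_{k\ge1}.$$

In particular, if no spike is critical, the largest non-outlier is asymptotically Tracy–Widom. The convergence hypotheses of Theorems 3.2 and 3.3 always hold along subsequences, so the two theorems cover every bounded configuration of spikes.

## 4. Preliminary results and proof strategy

### 4.1. The deterministic equation

Fix a large constant $x_1=x_1(\tau)$ and put $J=[h_{2x_1},h_*]$.

**Lemma 4.1.** We have $h\asymp1$ and $1-p_Ap_B\asymp h_*-h$ on $J$. Moreover $E_+,K''(h_*),p_A(h_*),p_B(h_*)\asymp1$, and $\gamma_j\le\tau^{-2}$. On a convex complex neighbourhood $\mathcal U$ of $J$, of fixed width, $K_A,K_B,p_A,p_B$ are bounded and analytic, and

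$$K=E_++\chi^2,$$

where $\chi$ is analytic, real on the real axis, and satisfies $-\operatorname{Re}\chi'\asymp|\chi'|\asymp1$.

*Proof.* We have $\tau/h\le K_A\le\|A\|(1+h)/h$ and $h,p_A\le\|\mathsf a\|$. Hence $p_A\lesssim h$ for small $h$, and $h_*,p_A(h_*)\le\tau^{-2}$. The same holds for $B$. This gives the bounds on $h$, $E_+$, $p_A(h_*)$ and $p_B(h_*)$. Also $K\le K_A\|B\|$, $K\le K_B\|A\|$ and $E_+\le K(\infty)=\|A\|\|B\|$, which bound $\gamma_j$.

On $J$ we have $K_A\ge\|A\|+\tau$ and $|\psi_A'(K_A)|\asymp1$. The inverse function theorem gives the analytic extension. By (2.2) and (2.3), $-K'\asymp1-p_Ap_B\asymp h_*-h$ on $J$. Take $\chi=(h_*-h)\{(K-E_+)/(h-h_*)^2\}^{1/2}$ and shrink $\mathcal U$. ∎

For a small constant $\delta>0$ define

$$\mathbf D=\{z=x+\mathrm i\eta:\ E_+-\delta\le x\le x_1,\ N^{-3/4}\le\eta\le\delta\},\qquad h_z=\chi^{-1}\big(\sqrt{z-E_+}\big).$$

A function of $A$ is *admissible* if it is analytic and $O(1)$ on the closed $\tau/4$-neighbourhood of $[0,\|A\|]$, and likewise for $B$. We take $\mathcal U$ so thin that $\mathsf a$ and $\mathsf b$ are admissible for $h\in\mathcal U$.

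### 4.2. Integration by parts

Let $U$ be Haar of size $N$. Put $\widetilde B=UBU^*$, $Y=A^{1/2}UB^{1/2}$ and $\mathcal Q=YY^*$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and eigenvectors $\mathbf u_k$. From now on $\mathsf b$ is a function of $\widetilde B$. Define

$$G=(z-\mathcal Q)^{-1},\qquad R=A^{1/2}GA^{1/2},\qquad f=\operatorname{tr}R,\qquad \mathfrak h=\operatorname{tr}\widetilde BR=z\operatorname{tr}G-1.$$

Let $\partial_{\mathsf E}$ be the derivative along $U\mapsto e^{t\mathsf E}U$, extended complex linearly in $\mathsf E$. Then $\partial_{\mathsf E}\widetilde B=[\mathsf E,\widetilde B]$ and $\partial_{\mathsf E}R=R[\mathsf E,\widetilde B]R$. For a scalar $F$ write $\partial_{\mathsf E}F=\operatorname{Tr}(\mathsf E\nabla F)$, with $\nabla F$ antisymmetric if $\beta=1$.

If $W$ is a product of resolvents $R$ and functions of $A$ or $\widetilde B$, the product rule gives $\partial_{\mathsf E}W=\sum\pm W'\mathsf EW''$. Put

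$$\mathcal S(W)=\sum\pm\operatorname{tr}W'\operatorname{tr}W'',\qquad \mathcal S'(W)=\frac{2-\beta}{\beta N}\sum\pm\operatorname{tr}(W'^{\mathsf T}W'').$$

Haar invariance gives $\mathbb E\,\partial_{\mathsf E}(W_{ab}F)=0$. Take $\mathsf E=\mathbf e_a\mathbf e_b^{\mathsf T}$ if $\beta=2$, and $\mathsf E=\mathbf e_a\mathbf e_b^{\mathsf T}-\mathbf e_b\mathbf e_a^{\mathsf T}$ if $\beta=1$. Summing over $a,b$ yields

$$\mathbb E[\mathcal S(W)F]=\mathbb E[\mathcal S'(W)F]-\frac{2}{\beta N^2}\mathbb E\operatorname{Tr}(W\nabla F).\tag{4.1}$$

Put $\widetilde\omega_A=zf/\mathfrak h$ and $\widetilde\omega_B=(1+\mathfrak h)/f$, so that $z=\widetilde\omega_A\widetilde\omega_B\mathfrak h/(1+\mathfrak h)$. Direct computation gives

$$\begin{aligned}\mathcal S(RD)&=f\operatorname{tr}D\big[z\widetilde\omega_A^{-1}(\widetilde\omega_A-A)G-1\big]&&\text{if }D=\phi(A),\\ \mathcal S(RD)&=f\operatorname{tr}D\big[1-(\widetilde\omega_B-\widetilde B)R\big]&&\text{if }D=\phi(\widetilde B).\end{aligned}\tag{4.2}$$

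When $\phi$ is random, $\mathcal S(RD)$ means these expressions, extended linearly in $D$. Our control parameters are

$$\varrho=\frac1{N\eta},\qquad \mathcal I=\eta\operatorname{tr}|G|^2=|\operatorname{Im}\operatorname{tr}G|,\qquad \Phi=1+\operatorname{tr}|G|,\qquad \Psi=\mathcal I+\varrho^2.$$

**Lemma 4.2.** Let $z\in\mathbf D$, $j\in\{1,2\}$ and $W=R(z_1)D_1\cdots R(z_j)D_j$. Here $z_i\in\{z,\bar z\}$, and each $D_i$ is a bounded deterministic function of $A$ or $\widetilde B$. With $\Upsilon=\eta^{1-j}\varrho\sqrt{\Phi\Psi}$, we have $\|\mathcal S(W)/\Upsilon\|_m\lesssim1$ for every $m$.

*Proof.* Consider a product of $k\ge1$ resolvents and bounded factors. By Hölder's inequality its normalized trace is $O(\Phi\eta^{1-k})$ and its HS norm is $O(\sqrt{N\mathcal I}\,\eta^{1/2-k})$. The gradient of its normalized trace has HS norm $O(\sqrt{\mathcal I/N}\,\eta^{-1/2-k})$.

In each term of $\mathcal S(W)$ the two traces contain at most $j+1$ resolvents together. If one contains none, it is deterministic and the other contains $j$. Hence

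$$\|\nabla\mathcal S(W)\|_{\rm HS}\lesssim\Phi\sqrt{\mathcal I/N}\,\eta^{-1/2-j},\qquad |\mathcal S'(W)|\lesssim\eta^{1-j}\varrho\mathcal I\le\Upsilon.$$

Also $\|\nabla\Phi\|_{\rm HS}+\|\nabla\Psi\|_{\rm HS}\lesssim\sqrt{\mathcal I/N}\,\eta^{-3/2}$. It follows that

$$N^{-2}\|W\|_{\rm HS}\|\nabla\mathcal S(W)\|_{\rm HS}\lesssim\Upsilon^2,\qquad N^{-2}\|W\|_{\rm HS}\|\nabla\log\Upsilon\|_{\rm HS}\lesssim\eta^{1-j}\varrho^2\le\Upsilon.$$

Put $V=\mathcal S(W)/\Upsilon$ and take $F=V^{m-1}\overline V^m/\Upsilon$ in (4.1). We obtain $\mathbb E|V|^{2m}\lesssim\mathbb E|V|^{2m-1}+\mathbb E|V|^{2m-2}$, which proves the claim. ∎

Apply the lemma to $D=(w-A)^{-1}$ and $D=(w-\widetilde B)^{-1}$, with $w$ on the boundary of the neighbourhoods defining admissibility. A union bound over a polynomial net in $(z,w)$ and Cauchy's formula give a high-probability event $\Xi$ on which

$$|\mathcal S(RD)|\lesssim N^{1/2000}\varrho\sqrt{\Phi\Psi}\tag{4.3}$$

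for all $z\in\mathbf D$ and all admissible $D$, random or not. All quantities at $z\in\mathbf D$ whose expectations we take are polynomially bounded, so $\Xi^c$ contributes negligibly.

### 4.3. Local laws

Put $\mathcal Z=N^{1/1000}\varrho\sqrt\Psi$.

**Proposition 4.3.** On $\Xi$, uniformly for $z\in\mathbf D$, we have $\mathfrak h-h_z=o(1)$, $\Phi\lesssim\log N$ and

$$|\widetilde\omega_A-K_A(\mathfrak h)|+|\widetilde\omega_B-K_B(\mathfrak h)|\lesssim\mathcal Z.\tag{4.4}$$

Consequently, for admissible $\phi$,

$$\begin{aligned}\operatorname{tr}\phi(\widetilde B)R&=\operatorname{tr}\phi(\widetilde B)(K_B(\mathfrak h)-\widetilde B)^{-1}+O(\mathcal Z),\\ z\operatorname{tr}\phi(A)G&=\operatorname{tr}\phi(A)(1+\mathsf a(\mathfrak h))+O(\mathcal Z).\end{aligned}\tag{4.5}$$

*Proof.* Take $D=A(\widetilde\omega_A-A)^{-1}$ and $D=\widetilde B(\widetilde\omega_B-\widetilde B)^{-1}$ in (4.2). If $|f|\asymp1$ and $\Phi\lesssim\log N$, then (4.3) gives

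$$\psi_A(\widetilde\omega_A)=\mathfrak h+O(\mathcal Z),\qquad \psi_B(\widetilde\omega_B)=\mathfrak h+O(\mathcal Z),\tag{4.6}$$

each as soon as the corresponding $D$ is admissible.

*Starting point.* At $z=x_1$ we have $\tau/x_1\le f\le2\|A\|/x_1$ and $0\le\mathfrak h\le\|B\|f$. These values change by $o(1)$ at $z=x_1+\mathrm iN^{-3/4}$. Thus $\widetilde\omega_B$ is large and bounded there, and the second equation in (4.6) gives $|\mathfrak h|\gtrsim1$. Then $\widetilde\omega_A$ is also large and bounded, so the first equation holds. We get $K(\mathfrak h)=x_1+o(1)$ with $|\mathfrak h|<h_*/2$, and hence $\mathfrak h=h_z+o(1)$.

*Continuation.* Move from this point up to $x_1+\mathrm i\delta$, horizontally to $x+\mathrm i\delta$, and then down. Suppose that so far

$$|\mathfrak h-h_z|+|f-(1+h_z)/K_B(h_z)|\le c\tag{4.7}$$

for a small constant $c$. Then $\mathcal I\lesssim1$. On the first two segments $\Phi\lesssim1$. On the last,

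$$\Phi(z)\lesssim1+\int_\eta^\delta\mathcal I(x+\mathrm iy)\,\frac{\mathrm dy}y\lesssim\log N.$$

By (4.7), $\widetilde\omega_A,\widetilde\omega_B$ are close to $K_A(h_z),K_B(h_z)$. So (4.6) holds, and local inversion gives (4.4). In particular $\chi(\mathfrak h)^2=z-E_++O(N^{-1/5})$.

Therefore $\chi(\mathfrak h)$ is within $O(N^{-1/10})$ of one of $\pm\sqrt{z-E_+}$. By continuity the sign stays positive while $|z-E_+|\ge N^{-1/6}$. This inequality can fail only on a final part of the descent, where both roots are $O(N^{-1/12})$. Together with (4.4), this shows that the left side of (4.7) is $o(1)$, which closes the argument.

For (4.5), use (4.2) with $D=\phi(\widetilde B)(\widetilde\omega_B-\widetilde B)^{-1}$ and $D=\phi(A)(\widetilde\omega_A-A)^{-1}$. ∎

The next estimate has no $N^\epsilon$ loss. This is needed near the critical window.

**Proposition 4.4.** Let $P=K(\mathfrak h)-z$ on $\Xi$, and let $\vartheta=\eta+(E_+-x)_+$. For every $m$, uniformly in $z\in\mathbf D$,

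$$\|P\mathbf 1_\Xi\|_m\lesssim\varrho\sqrt\vartheta+\varrho^2.$$

*Proof.* Evaluate the functions in (2.1) at $\mathfrak h$. By (4.2) and (4.5),

$$\begin{aligned}\mathcal S(R\mathsf a)&=-f\big(K_A/\widetilde\omega_A-1\big)\big(q(1+p_A)+O(\mathcal Z)\big),\\ \mathcal S(R\mathsf b)&=f\big(K_B/\widetilde\omega_B-1\big)\big(q(1+p_B)+O(\mathcal Z)\big).\end{aligned}$$

Since $K/z=K_AK_B/(\widetilde\omega_A\widetilde\omega_B)$, we obtain

$$P=\mathcal S(RD(\mathfrak h))+O(\mathcal Z^2),\qquad D(h)=\frac{KK_B}{(1+h)q}\Big(\frac{\mathsf b}{1+p_B}-\frac{\mathsf a}{1+p_A}\Big).\tag{4.8}$$

Let $u=\chi(\mathfrak h)$, so $P=u^2-(z-E_+)$ and $|K'(\mathfrak h)|\lesssim|u|$. We have $\mathcal I\lesssim|\operatorname{Im}u|+\eta$. Every complex $u$ satisfies $|u||\operatorname{Im}u|\le|\operatorname{Im}u^2|+(\operatorname{Re}u^2)_-$. Hence

$$\mathcal I^2+\mathcal I|u|\lesssim\vartheta+|P|.\tag{4.9}$$

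Extend $K$ and $D$ to $\mathbb C$ with a smooth cutoff that equals one near the values $h_z$. Integrate by parts as in (4.1), with $W=RD(\mathfrak h)$ and $F=P^{m-1}\overline P^m$. On $\Xi$ we have

$$|\mathcal S'(W)|\lesssim\varrho\mathcal I,\qquad N^{-2}\|R\|_{\rm HS}\|\nabla\mathfrak h\|_{\rm HS}\lesssim\varrho^2\mathcal I,\qquad \mathcal Z^2\le\varrho(\mathcal I+\varrho).$$

The derivative falling on $D(\mathfrak h)$ contributes $O(\varrho^2\mathcal I|F|)$. The derivative falling on $F$ contributes $O(\varrho^2\mathcal I|u||P|^{2m-2})$. By (4.9),

$$\mathbb E|P|^{2m}\lesssim\mathbb E\Big[\varrho\big(\sqrt{\vartheta+|P|}+\varrho\big)|P|^{2m-1}+\varrho^2(\vartheta+|P|)|P|^{2m-2}\Big]+N^{-10m}.$$

Young's inequality completes the proof. ∎

Introduce the rescaled quantities

$$y_k=\frac{\lambda_k-E_+}{\ell},\qquad s_N(\zeta)=N\ell\Big(\frac{1+h_*}{E_+}-\operatorname{tr}G(E_++\ell\zeta)\Big)=\text{const}+\sum_k\frac1{y_k-\zeta}.$$

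At $z=E_++\ell\zeta$ they satisfy

$$h_*-\mathfrak h=\frac{z}{N\ell}\,s_N(\zeta)+O(\ell|\zeta|).\tag{4.10}$$

**Corollary 4.5.** For all fixed $m,k$ and $\epsilon>0$:

1. If $\kappa\ge\ell$ and $z=E_++\kappa+\mathrm i\ell\in\mathbf D$, then $\|P\mathbf 1_\Xi\|_m\lesssim\ell$ and $\|\mathcal I\|_m\lesssim\ell\kappa^{-1/2}$.
2. $\mathbb P(y_1>t)\lesssim t^{-m}$ for $t\ge1$.
3. For $1\le L\le N^{1/30}$, we have $\|s_N(\mathrm iL)-\sqrt{\mathrm iL}\|_m\lesssim L^{-1}$ and $\|\sum_i(L^2+y_i^2)^{-1}\|_m\lesssim L^{-1/2}$.
4. $y_k\ge-N^\epsilon$ with high probability.

*Proof.* (1) The first bound is Proposition 4.4. Since $\kappa\le|u|^2+|P|$, (4.9) gives $\mathcal I\sqrt\kappa\lesssim\ell+|P|$.

(2) An eigenvalue within $\ell$ of $E_++t\ell$ forces $\mathcal I\gtrsim\sqrt\ell$ in (1). This has probability $O(t^{-m/2})$ for every $m$. Sum over integers, using $\lambda_1\le\tau^{-2}$.

(3) Here $\|P\mathbf 1_\Xi\|_m\lesssim\ell L^{-1/2}$. Since $\operatorname{Im}\mathfrak h\le0$, we have $\operatorname{Im}u\ge0$, so $|u+\sqrt{\mathrm iL\ell}|\gtrsim\sqrt{L\ell}$. Thus $u-\sqrt{\mathrm iL\ell}$ is $O(\sqrt\ell/L)$ in $L^m$. Now use $u=\sqrt{K''(h_*)/2}\,(h_*-\mathfrak h)+O(|u|^2)$ and (4.10). The sum equals $\operatorname{Im}s_N(\mathrm iL)/L$.

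(4) Let $t=N^{\epsilon}$ with $\epsilon$ small. At $z=E_+-t\ell+\mathrm i\ell$ we have $P\prec\ell\sqrt t$, so $\operatorname{Im}u\gtrsim\sqrt{t\ell}$ with high probability. Hence $\sum_i(1+(y_i+t)^2)^{-1}\gtrsim\sqrt t$. By (3), the indices with $y_i\le-2t$ contribute $O_\prec(t^{-1/2})$. Each other index contributes at most one, so at least $c\sqrt t$ of the $y_i$ exceed $-2t$. ∎

We also need two resolvents. For a deterministic $h\in J$ put

$$M=(K_B(h)-\widetilde B)^{-1},\qquad \langle D\rangle=\frac{\operatorname{tr}DM^2}{\operatorname{tr}\widetilde BM^2}.$$

**Lemma 4.6.** Let $z\in\mathbf D$ and $R_i=R(z_i)$ with $z_i\in\{z,\bar z\}$. For real, deterministic, admissible functions $D_1,D_2$ of $\widetilde B$, define

$$\mathcal T(D_1,D_2)=\operatorname{tr}R_1D_1R_2D_2,\qquad \mathcal T^\circ(D_1,D_2)=\mathcal T(D_1,D_2)-\operatorname{tr}D_1D_2M^2.$$

With high probability,

$$\mathcal T^\circ(D_1,D_2)=\langle D_1\rangle\langle D_2\rangle\,\mathcal T^\circ(\widetilde B,\widetilde B)+O\Big(\frac{|\mathfrak h-h|\,\mathcal I+\mathcal Z}{\eta}\Big).$$

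*Proof.* The product rule gives

$$\begin{aligned}\mathcal S(R_1D_1R_2D)={}&-f(z_1)\mathcal T\big(D_1,(\widetilde\omega_B(z_1)-\widetilde B)D\big)+f(z_1)\operatorname{tr}D_1DR_2-\operatorname{tr}R_1D_1\operatorname{tr}R_2D\\&+\mathcal T(D_1,1)\operatorname{tr}(1+\widetilde BR_2)D-\mathcal T(D_1,\widetilde B)\operatorname{tr}R_2D.\end{aligned}$$

The left side is $O(\mathcal Z/\eta)$ by Lemma 4.2. Take $D=D_2M$. By Proposition 4.3 we may replace $\widetilde\omega_B$ by $K_B(h)$, and $R_i$ by $M$ in every trace with one resolvent. Each replacement costs $O(|\mathfrak h-h|+\mathcal Z)$, and every $\mathcal T$ is $O(\mathcal I/\eta)$. Up to the stated error we find

$$\operatorname{tr}M\cdot\mathcal T^\circ(D_1,D_2)=\mathcal T^\circ(D_1,M^{-1})\operatorname{tr}D_2M^2.$$

Comparison with the case $D_2=\widetilde B$ gives $\mathcal T^\circ(D_1,D_2)=\langle D_2\rangle\mathcal T^\circ(D_1,\widetilde B)$, with the same error. By cyclicity the argument also applies to $D_1$. ∎

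### 4.4. Proof strategy: counting eigenvalues

We compare $\widehat n(x)=\#\{k:\widehat\lambda_k>x\}$ with $n(x)=\#\{k:\lambda_k>x\}$. Their difference will be the number of negative eigenvalues of a $2r\times2r$ matrix built from Gaussian quadratic forms. Outside the critical window these forms obey a central limit theorem. Inside it they converge to a function of the Airy process.

We start with a block form of the partial randomness decomposition used in [3, 12]. Let $\binom CX$ be the first $r$ columns of $\widehat U$, with $C$ of size $r\times r$. Put

$$T=(1-C^*)^{-1},\qquad O=(1-C)T,\qquad \mathsf V=\binom{1-C}{-X}.$$

Since $\mathsf V^*\mathsf V=T^{-1}+(T^*)^{-1}$, the matrix $1-\mathsf VT\mathsf V^*$ is unitary. Its first $r$ columns are those of $\widehat U$. By Haar invariance,

$$\widehat U=(1-\mathsf VT\mathsf V^*)(I_r\oplus U)=\begin{pmatrix}C&OX^*U\\X&U-XTX^*U\end{pmatrix},\tag{4.11}$$

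where $U$ is Haar and independent of $(C,X)$.

We may write $X=X_0(1-C^*C)^{1/2}$ and $X_0=Z(Z^*Z)^{-1/2}$, where $Z$ is a standard $\mathbb F$-Gaussian $N\times r$ matrix and $Z,C,U$ are independent. Moreover $\|C\|\prec N^{-1/2}$, and $\sqrt N\,C$ converges to a standard Gaussian matrix. For a matrix $\mathcal M$ depending only on $U$, the bound $Z^*Z/N=1+O_P(N^{-1/2})$ gives

$$X_0^*\mathcal MX_0=\operatorname{tr}\mathcal M+\frac{Z^*\mathcal MZ-\operatorname{Tr}\mathcal M}{N}+O_P\Big(\frac{|\operatorname{tr}\mathcal M|+\|\mathcal M\|_{\rm HS}/N}{\sqrt N}\Big).\tag{4.12}$$

The middle term is $O_P(\|\mathcal M\|_{\rm HS}/N)$. By Gaussian moment bounds, both statements also hold with $O_\prec$. For a $2\times2$ block matrix these operations are taken blockwise.

Fix a reference point $x_0\in[E_+,x_1]$, and evaluate $\omega_A,\omega_B$ at $x_0$ and $q,\mathsf b,M$ at $h=h_{x_0}$. Define

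$$\mathsf W=\frac{M^{-1}RM^{-1}-M^{-1}}{\omega_B},\qquad \mathsf c=\frac{\mathsf b-h}{\sqrt q},\qquad \mathcal M=\begin{pmatrix}\mathsf W&\mathsf W\mathsf c\\ \mathsf c\mathsf W&\mathsf c\mathsf W\mathsf c+\mathsf c/\sqrt q\end{pmatrix}.\tag{4.13}$$

Note that $\operatorname{tr}\mathsf c=0$ and $\operatorname{tr}\mathsf c^2=p_B$.

**Lemma 4.7.** Let $x\notin\operatorname{spec}\mathcal Q$ be real, and put $\Delta=\|X_0^*\mathcal M(x)X_0\|+\|C\|$. If $\Delta+|x-x_0|$ is small enough, then $\widehat n(x)=n(x)+n_-(S)$ for a Hermitian matrix

$$S=\operatorname{diag}\Big(1-\frac{\theta_j}{\omega_j(x_0)}\Big)+\begin{pmatrix}0&\mathsf C\\ \mathsf C^*&0\end{pmatrix}-X_0^*\mathcal M(x)X_0+O(\Delta^2+|x-x_0|),$$

where $\mathsf C=\sqrt{h/(1+h)}\,(C^*-\Theta_BC^*\Theta_A/x_0)$.

*Proof.* We have $n(x)=n_-(L)$ for $L=\begin{pmatrix}x&-Y\\-Y^*&1\end{pmatrix}$. Likewise $\widehat n(x)=n_-(\widehat L)$. The block of $\widehat L$ on the spike coordinates is

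$$L_s=\begin{pmatrix}x&-\Theta_A^{1/2}C\Theta_B^{1/2}\\-\Theta_B^{1/2}C^*\Theta_A^{1/2}&1\end{pmatrix}>0.$$

By (4.11), its Schur complement is $L+\mathbf X\mathsf D\mathbf X^*$, where $\mathbf X=\operatorname{diag}(A^{1/2}X,B^{1/2}U^*X)$ and

$$\mathsf D=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}-\mathsf J^*L_s^{-1}\mathsf J,\qquad \mathsf J=\begin{pmatrix}0&\Theta_A^{1/2}O\\ \Theta_B^{1/2}&0\end{pmatrix}.$$

Up to $O(\|C\|^2)$, the blocks of $\mathsf D$ are

$$\mathsf D_{11}=-\Theta_B,\qquad \mathsf D_{12}=1+C^*-\Theta_BC^*\Theta_A/x,\qquad \mathsf D_{22}=-O^*\Theta_AO/x.$$

Block inversion of $L$ gives

$$\Gamma:=\mathbf X^*L^{-1}\mathbf X=X^*\Lambda X,\qquad \Lambda=\begin{pmatrix}R&R\widetilde B\\ \widetilde BR&\widetilde B+\widetilde BR\widetilde B\end{pmatrix}.$$

Put $\sigma=\omega_A/x_0$, so that $\sigma\omega_B=(1+h)/h$. Let

$$\Pi=\begin{pmatrix}\omega_B&-1\\-1&\sigma\end{pmatrix}>0,\qquad \Sigma=\operatorname{diag}(\omega_B,\sigma)^{-1/2}.$$

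Using $\Sigma\Pi\binom1{\widetilde B}=\omega_B^{-1/2}\binom1{\mathsf c}M^{-1}$, multiplication shows that $\Sigma(\Pi\Lambda\Pi-\Pi)\Sigma=\mathcal M$. Therefore $\Gamma=\Pi^{-1}+O(\Delta)$ is positive definite, and

$$\Sigma\Gamma^{-1}\Sigma=\Sigma\Pi\Sigma-X_0^*\mathcal MX_0+O(\Delta^2).$$

The decomposition $\ker\mathbf X^*\oplus\operatorname{ran}(L^{-1}\mathbf X)$ is orthogonal for both forms $L$ and $L+\mathbf X\mathsf D\mathbf X^*$. They agree on the first summand. On the second they are $\Gamma$ and $\Gamma+\Gamma\mathsf D\Gamma$. Hence $\widehat n(x)=n(x)+n_-(\Gamma^{-1}+\mathsf D)$.

To obtain $S$, apply the congruence by $\operatorname{diag}(1,O^{-1})\Sigma$. Here $O=1+O(\|C\|)$ and $O^*O=1+O(\|C\|^2)$, and the off-diagonal block of $\Pi+\mathsf D$ is $O(\|C\|)$. ∎

## 5. Proofs of Theorems 3.1 and 3.2: the outliers

### 5.1. Estimates on the real axis

Let $x=E_++\kappa\le x_1/2$ with $\kappa/\ell\to\infty$. Use $x$ as the reference point in (4.13), and put

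$$\varepsilon_N=\big(Nq(1-p_Ap_B)\big)^{-1/2}\asymp N^{-1/2}\kappa^{-1/4}.$$

**Lemma 5.1.** With probability tending to one, $\lambda_1\le E_++\kappa/4$. For real, deterministic, admissible functions $D_1,D_2$ of $\widetilde B$,

$$\operatorname{tr}G(x)^2=O_P(\kappa^{-1/2}),\qquad \operatorname{tr}D_1\mathsf W=o_P(\varepsilon_N),\tag{5.1}$$

$$\operatorname{tr}\mathsf WD_1\mathsf WD_2=\frac{p_A\operatorname{tr}D_1\operatorname{tr}D_2}{q(1-p_Ap_B)}+o_P(\kappa^{-1/2}).\tag{5.2}$$

If $\kappa\ge N^\epsilon\ell$, the bound on $\lambda_1$ holds with high probability, and (5.1) holds with $O_\prec$ in both places.

*Proof.* The bound on $\lambda_1$ is Corollary 4.5(2), and we work on this event. At $z=x+\mathrm i\ell$, Corollary 4.5(1) gives

$$\mathcal I=O_P(\ell\kappa^{-1/2}),\qquad \mathcal Z=O_P(N^{1/1000}\ell\kappa^{-1/4}).$$

Both are $o_P(\varepsilon_N)$. We have $\operatorname{tr}G(x)^2\le2\mathcal I/\ell$, and $\operatorname{tr}D(R(x)-R(z))=O(\mathcal I)$ for bounded $D$. Since $P=O_P(\ell)$,

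$$\chi(\mathfrak h(x))=\pm\sqrt\kappa+O_P(\ell\kappa^{-1/2}).$$

The left side increases in $x$ for $x>\lambda_1$. The same estimate at $E_++\kappa/2$ therefore excludes the negative sign. Thus

$$\mathfrak h(x)-h_x=O_P(\ell\kappa^{-1/2}),\tag{5.3}$$

and (4.5) gives (5.1). All these bounds come from moments of every order, which proves the last assertion of the lemma.

For (5.2), use Lemma 4.6 at $z=x+\mathrm i\eta$, where $\eta=\kappa N^{-1/30}$. There $\mathcal I=O_P(\eta\kappa^{-1/2})$ and $\mathfrak h(z)-h_x=o_P(1)$. Since $\kappa\gtrsim N^{-2/3}$,

$$\sqrt\kappa\,\mathcal Z/\eta=O_P\Big(N^{1/1000}\big(N^{-19/20}\kappa^{-5/4}+N^{-19/10}\kappa^{-5/2}\big)\Big)=o_P(1).$$

Moving from $z$ to $x$ changes $\mathcal T$ by $O(\eta/\kappa)\operatorname{tr}G(x)^2$. So Lemma 4.6 holds at $x$ with error $o_P(\kappa^{-1/2})$. Apply it to $M^{-2}D_1$ and $M^{-2}D_2$. By (5.1) and $\operatorname{tr}\widetilde BM^2=q(1+p_B)/\omega_B$, we get

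$$\operatorname{tr}\mathsf WD_1\mathsf WD_2=\frac{\operatorname{tr}D_1\operatorname{tr}D_2}{q^2(1+p_B)^2}\,\mathcal T^\circ(\widetilde B,\widetilde B)+o_P(\kappa^{-1/2}).$$

Now $\mathcal T(\widetilde B,\widetilde B)=\operatorname{tr}\mathcal Q^2G^2=-x\mathfrak h'(x)-\mathfrak h(x)$. The function $\mathfrak h$ is convex on $(\lambda_1,\infty)$, and the error in (5.3) is $o_P(\sqrt\kappa)$. Taking difference quotients with step $c\kappa$, and then letting $c\to0$, gives $\mathfrak h'(x)=1/K'(h_x)+o_P(\kappa^{-1/2})$. By (2.2), up to this error,

$$\mathcal T^\circ(\widetilde B,\widetilde B)=-\frac K{K'}-q(1+p_B)=\frac{qp_A(1+p_B)^2}{1-p_Ap_B}.$$

This proves (5.2). ∎

### 5.2. Proof of Theorem 3.1

Fix $\epsilon>0$ and let $\kappa=x-E_+\ge N^\epsilon\ell$. By Lemmas 4.7 and 5.1 and (4.12), with high probability $\widehat n(x)=n_-(S)$, where

$$S=\operatorname{diag}(1-\theta_j/\omega_j(x))+O_\prec(\varepsilon_N).$$

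Put $\delta_x=N^{-1/2+\epsilon/2}\kappa^{1/4}$, so that $\delta_x=o(\kappa)$. Lemma 4.1 gives $\omega_j'(x)\asymp\kappa^{-1/2}$. If $|x-\gamma_j|\ge\delta_x$, the $j$-th diagonal entry therefore has the sign of $x-\gamma_j$ and modulus $\gtrsim N^{\epsilon/2}\varepsilon_N$. By Weyl's inequality, with high probability,

$$\#\{j:\gamma_j\ge x+\delta_x\}\le\widehat n(x)\le\#\{j:\gamma_j>x-\delta_x\}.$$

Write $\kappa_k=\gamma_{(k)}-E_+$. The choice $x=\gamma_{(k)}+N^\epsilon(\ell+N^{-1/2}\kappa_k^{1/4})$ gives the upper bound. If $\kappa_k\ge N^{2\epsilon}\ell$, the choice $x=\gamma_{(k)}-N^{-1/2+\epsilon}\kappa_k^{1/4}$ gives the lower bound.

Otherwise we use interlacing. By (4.11), $\widehat Y$ has a submatrix that differs from $Y$ by rank at most $r$. Hence $\widehat\lambda_k\ge\lambda_{k+r}$, and Corollary 4.5(4) applies. ∎

### 5.3. Proof of Theorem 3.2

Put $\kappa=x_0-E_+$ and let $\varepsilon_N$ refer to $x_0$. Then $\sigma_N=x_0(1-p_Ap_B)\varepsilon_N=o(\kappa)$. For fixed $t$, apply Lemma 4.7 at $x=x_0+t\sigma_N$, with $x$ as the reference point. With probability tending to one, $n(x)=0$, and $\Delta=O_P(\varepsilon_N)$.

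*The deterministic part.* By (2.2),

$$\partial_x\log\omega_j(x)=\frac{1+\bar p_j}{x(1-p_Ap_B)}.$$

For $j\in\mathcal J$ it follows that $(1-\theta_j/\omega_j(x))/\varepsilon_N\to(1+\bar p_j)(t-d_j)$. By monotonicity of $\omega_j$, the same quantity tends to $\mp\infty$ when $d_j=\pm\infty$.

*The quadratic forms.* By (5.1), the traces of the blocks of $\mathcal M(x)$ are $o_P(\varepsilon_N)$, and $\|\mathcal M(x)-\mathcal M(x_0)\|_{\rm HS}=o_P(N\varepsilon_N)$. So for every $t$, up to $o_P(\varepsilon_N)$, the random term is the same matrix $N^{-1}(Z^*\mathcal MZ-\operatorname{Tr}\mathcal M)$, evaluated at $x_0$.

Given $U$, each real linear combination of its entries is a centered Gaussian quadratic form. The matrix of that form has operator norm $O_P(1/(N\kappa))=o_P(\varepsilon_N)$. After division by $\varepsilon_N$, the entries are therefore asymptotically jointly Gaussian.

Their covariances follow from Wick's formula,

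$$\mathbb E_Z\big[(Z^*M_1Z-\operatorname{Tr}M_1)_{ij}(Z^*M_2Z-\operatorname{Tr}M_2)_{kl}\big]=\delta_{il}\delta_{jk}\operatorname{Tr}M_1M_2+\mathbf 1_{\beta=1}\delta_{ik}\delta_{jl}\operatorname{Tr}M_1M_2^{\mathsf T}.$$

Use (5.1), (5.2), $\operatorname{tr}\mathsf c=0$ and $\operatorname{tr}\mathsf c^2=p_B$. In units of $N\varepsilon_N^2$, up to $o_P(1)$,

$$\operatorname{tr}\mathcal M_{11}^2=p_A,\qquad \operatorname{tr}\mathcal M_{12}\mathcal M_{21}=p_Ap_B,\qquad \operatorname{tr}\mathcal M_{22}^2=p_Ap_B^2+p_B(1-p_Ap_B)=p_B.$$

The traces of all other products of two blocks vanish to this order.

*The corner $C$.* If two spikes on opposite sides belong to $\mathcal J$, their product divided by $x_0$ is $(1+h)/h+o(1)$. The corresponding entry of $\mathsf C$ is $-q^{-1/2}(1+o(1))$ times an entry of $C^*$. It is independent of $Z$ and $U$, and it adds $1-p_Ap_B$ to the variance of that entry of $S/\varepsilon_N$. The total is $1$.

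*Conclusion.* Jointly for finitely many $t$, the $\mathcal J\times\mathcal J$ block of $S/\varepsilon_N$ converges to

$$\operatorname{diag}\big((1+\bar p_j)(t-d_j)\big)-\big(\sqrt{\varsigma_{jk}}\,\mathsf G_{jk}\big).$$

For all but countably many $t$, this limit is almost surely invertible. The other diagonal entries diverge, exactly $n$ of them to $-\infty$, and all off-diagonal entries are tight. Take a Schur complement and conjugate by $\operatorname{diag}(1+\bar p_j)^{-1/2}$. Then $\widehat n(x_0+t\sigma_N)-n$ converges to the number of eigenvalues above $t$ of the matrix in the theorem, jointly in $t$. This is the assertion. ∎

## 6. Proof of Theorem 3.3: the edge

In this section all deterministic functions are evaluated at $h=h_*$, and the reference point is $E_+$.

### 6.1. Eigenvector overlaps

Put $\mathbf x_k=A^{1/2}\mathbf u_k$. Then $R=\sum_k\mathbf x_k\mathbf x_k^*/(z-\lambda_k)$ and $\langle\mathbf x_k,\widetilde B\mathbf x_l\rangle=\lambda_k\delta_{kl}$. Let $L=N^{1/30}$ and $I=\{k:|y_k|\le L\}$.

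**Lemma 6.1.** For real, deterministic, admissible $\phi$,

$$\sum_{k,l\in I}\big|\langle\mathbf x_k,\phi(\widetilde B)\mathbf x_l\rangle-\delta_{kl}E_+\langle\phi(\widetilde B)\rangle\big|^2\prec N^{-1/10},$$

$$\sum_{k,l\in I}\Big|\langle\mathbf u_k,\phi(A)\mathbf u_l\rangle-\delta_{kl}\frac{\operatorname{tr}\phi(A)\mathsf a(1+\mathsf a)}{q(1+p_A)}\Big|^2\prec N^{-1/10}.$$

*Proof.* Let $D=\phi(\widetilde B)-\langle\phi(\widetilde B)\rangle\widetilde B$, so that $\langle D\rangle=0$. Take $z=E_++\mathrm i\eta$ with $\eta=L\ell$. Corollary 4.5(3) gives $\mathcal I+|\mathfrak h-h_*|\prec\sqrt\eta$, so Lemma 4.6 gives $\mathcal T(D,D)\prec N^{1/6}$. Hence

$$\sum_{k,l\in I}|\langle\mathbf x_k,D\mathbf x_l\rangle|^2\le4N\eta^2\operatorname{tr}(\operatorname{Im}R\;D\operatorname{Im}R\;D)\prec N^{-1/10}.$$

Replacing $\lambda_k$ by $E_+$ on $I$ costs at most $O(N\eta^2)$. This proves the first estimate.

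For the second, interchange $A$ with $B$ and $U$ with $U^*$. Apply the first estimate to the function $t\phi(t)$. The overlaps it controls are then $\sqrt{\lambda_k\lambda_l}\,\langle\mathbf u_k,\phi(A)\mathbf u_l\rangle$. ∎

### 6.2. The unspiked edge

We use the following special case of [7, Theorem 1.12].

**Theorem (Bourgade–Huang).** Let $\beta>0$ be rational. Let $s_N(\zeta)=b_N+\sum_k(y_k-\zeta)^{-1}$, with real $b_N$ and $y_k$, have finite moments of all orders. Suppose that for every $m\ge0$, uniformly for $\zeta,\zeta_1,\dots,\zeta_m$ in compact subsets of $\mathbb C\setminus\mathbb R$,

$$\begin{aligned}&\mathbb E\Big[\Big(s_N(\zeta)^2-\zeta+\frac{2-\beta}{\beta}s_N'(\zeta)\Big)\prod_{j=1}^m s_N(\zeta_j)\Big]\\&\qquad+\frac2\beta\sum_{j=1}^m\mathbb E\Big[\partial_{\zeta_j}\frac{s_N(\zeta)-s_N(\zeta_j)}{\zeta-\zeta_j}\prod_{i\ne j}s_N(\zeta_i)\Big]=o(1).\end{aligned}\tag{6.1}$$

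Then $\sum_k\delta_{y_k}$ converges in distribution, in the vague topology, to the Airy$_\beta$ process.

**Proposition 6.2.** Our $s_N$ satisfies (6.1). Consequently $(y_k)\Rightarrow(\mathfrak a_k)$ in finite-dimensional distributions.

*Proof.* Put $z=E_++\ell\zeta$ and $z_j=E_++\ell\zeta_j$. By symmetry we may assume $\operatorname{Im}\zeta>0$. Corollary 4.5(3) gives $s_N\prec1$ on compact sets. Hence $\mathfrak h-h_*\prec N^{-1/3}$ and $\mathcal Z\prec N^{-0.49}$. Taylor expansion of $K$, together with (4.8) and (4.10), yields

$$\ell\big(s_N(\zeta)^2-\zeta\big)=\mathcal S(RD)+O_\prec(N^{-0.8}),\qquad D=D(h_*).\tag{6.2}$$

Define $\mathcal C(R_1,R_2)=\operatorname{tr}R_1D\widetilde BR_2-\operatorname{tr}R_1DR_2\widetilde B$ and $R_j^{[2]}=A^{1/2}G(z_j)^2A^{1/2}$. We have

$$\mathcal S'(RD)=-\frac{2-\beta}{\beta N}\mathcal C(R,R),\qquad \nabla s_N(\zeta_j)=-\ell\,[\widetilde B,R_j^{[2]}].$$

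With $F=\prod_js_N(\zeta_j)$, identity (4.1) becomes

$$\mathbb E[\mathcal S(RD)F]=-\frac{2-\beta}{\beta N}\mathbb E[\mathcal C(R,R)F]+\frac{2\ell}{\beta N}\sum_j\mathbb E\Big[\mathcal C(R,R_j^{[2]})\prod_{i\ne j}s_N(\zeta_i)\Big].\tag{6.3}$$

*Evaluation of $\mathcal C$.* In the eigenbasis, $N\ell^2\mathcal C(R,R)$ and $-N\ell^3\mathcal C(R,R_j^{[2]})$ both have the form

$$\sum_{k,l}a_kb_l\Big(\langle\mathbf x_k,D\widetilde B\mathbf x_l\rangle\langle\mathbf x_l,\mathbf x_k\rangle-\langle\mathbf x_k,D\mathbf x_l\rangle\langle\mathbf x_l,\widetilde B\mathbf x_k\rangle\Big).$$

Here $a_k=(y_k-\zeta)^{-1}$, and $b_l$ is $(y_l-\zeta)^{-1}$ or $(y_l-\zeta_j)^{-2}$ respectively. The matrices of overlaps have bounded operator norm.

By Corollary 4.5(3), the sequences $a,b$ have $\ell^2$ norms $O_\prec(1)$, and their restrictions to $I^c$ have norms $O_\prec(L^{-1/4})$. Cauchy–Schwarz lets us restrict the sum to $I\times I$ at cost $O_\prec(L^{-1/4})$. There Lemma 6.1 applies to every overlap, because

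$$\langle\mathbf x_k,\mathsf a\mathbf x_l\rangle=\langle\mathbf u_k,A\mathsf a\mathbf u_l\rangle,\qquad \langle\mathbf x_k,\mathsf a\widetilde B\mathbf x_l\rangle=\lambda_l\langle\mathbf u_k,\mathsf a\mathbf u_l\rangle.$$

Write $[D']$ for the deterministic diagonal value of $\langle\mathbf x_k,D'\mathbf x_k\rangle$ given by that lemma. The sum then equals

$$\mathfrak c\sum_ka_kb_k+O_\prec(L^{-1/4}),\qquad \mathfrak c=[D\widetilde B][1]-E_+[D].$$

*The constant.* Put

$$m_1=\operatorname{tr}\mathsf b(1+\mathsf b),\qquad m_2=\operatorname{tr}\mathsf b^2(1+\mathsf b),$$

and define $n_1,n_2$ in the same way from $\mathsf a$. The equation $K'(h_*)=0$ reads $1/m_1+1/n_1=1/q$. Using $\widetilde B(1+\mathsf b)=K_B\mathsf b$ and $A(1+\mathsf a)=K_A\mathsf a$, we find

$$[1]=\frac{E_+(m_1+1+h)}{K_Bm_1}=\frac{K_A(n_1-h)}{n_1},\qquad [\mathsf b]=\frac{E_+(m_1+m_2)}{K_Bm_1},\qquad [\mathsf b\widetilde B]=\frac{E_+m_2}{m_1},$$

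$$[\mathsf a]=\frac{K_A(n_2-n_1+h)}{n_1},\qquad [\mathsf a\widetilde B]=\frac{E_+n_2}{n_1}.$$

Since $D=\frac{E_+K_B}{1+h}\big(\frac{\mathsf b}{m_1}-\frac{\mathsf a}{n_1}\big)$ and $K_AK_B=E_+(1+h)/h$, this gives

$$\frac{\mathfrak c}{E_+^3}=\frac{m_2}{m_1^3}-\frac1{(1+h)m_1}+\frac{n_1+n_2}{n_1^3}-\frac1{hn_1}.$$

On the other hand, differentiating $K'/K=1/q-1/m_1-1/n_1$ with the help of (2.2) gives

$$\frac{K''}{2E_+}=-\frac{1+2h}{2q^2}+\frac{m_1+2m_2}{2m_1^3}+\frac{n_1+2n_2}{2n_1^3}.$$

Use $n_1^{-2}-m_1^{-2}=q^{-1}(n_1^{-1}-m_1^{-1})$. The difference of the last two displays is then

$$\frac{1+2h}{2q}\Big(\frac1q-\frac1{m_1}-\frac1{n_1}\Big)=0.$$

Thus $\mathfrak c=E_+^2K''/2=N^2\ell^3$.

Finally, $\sum_ka_kb_k$ equals $s_N'(\zeta)$ in the first case and $\partial_{\zeta_j}\frac{s_N(\zeta)-s_N(\zeta_j)}{\zeta-\zeta_j}$ in the second. Insert this and (6.2) into (6.3), and divide by $\ell$, to obtain (6.1). Corollary 4.5(2) upgrades vague convergence to convergence of the largest points. ∎

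We next identify the limit of $s_N(\mathrm i)$. We use only two facts:

$$(y_k)\Longrightarrow(\mathfrak a_k),\qquad \limsup_{N\to\infty}\|s_N(\mathrm it)-\sqrt{\mathrm it}\|_2\lesssim t^{-1}\quad(t\ge1).\tag{6.4}$$

On $\{y_m<-t\}$ we have $\sum_{k>m}(1+y_k^2)^{-1}\le2\operatorname{Im}s_N(\mathrm it)/t$. Hence, for every $\epsilon>0$,

$$\lim_{m\to\infty}\limsup_{N\to\infty}\mathbb P\Big(\sum_{k>m}\frac1{1+y_k^2}>\epsilon\Big)=0.\tag{6.5}$$

For each fixed $t$, the difference $s_N(\mathrm i)-s_N(\mathrm it)$ therefore converges jointly with $(y_k)$. By (6.4) and Fatou's lemma, the limit

$$s_0=\lim_{t\to\infty}\Big[\sqrt{\mathrm it}+\sum_k\Big(\frac1{\mathfrak a_k-\mathrm i}-\frac1{\mathfrak a_k-\mathrm it}\Big)\Big]$$

exists in probability, and

$$\big(s_N(\mathrm i),(y_k)\big)\Longrightarrow\big(s_0,(\mathfrak a_k)\big).\tag{6.6}$$

### 6.3. Adding the spikes

Let $\mathsf N=\operatorname{diag}(\nu_j)^{1/2}$. It is scalar on each of the two blocks, so it also acts on $\mathcal M$. By (4.13), at $z=E_++\ell\zeta$,

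$$-\frac1N\mathsf N\mathcal M\mathsf N=\sum_k\frac{\pi_k\pi_k^*}{y_k-\zeta}+\mathcal M_0,\qquad \pi_k=\binom{\pi_k^1}{\pi_k^2}=\frac{\mathsf N}{\sqrt{N\ell\omega_B}}\binom1{\mathsf c}M^{-1}\mathbf x_k.$$

The matrix $\mathcal M_0$ does not depend on $\zeta$, and $\|\mathcal M_0\|_{\rm HS}\lesssim N^{-1/6}$.

Lemma 6.1, together with $\operatorname{tr}\mathsf c=0$, $\operatorname{tr}\mathsf c^2=p_B$ and $p_Ap_B=1$, gives

$$\langle\pi_k^a,\pi_l^b\rangle=\delta_{kl}\delta_{ab}+o_P(1)$$

for fixed $k,l$. Hence the vectors $\xi_k^N=(Z^*\pi_k^1,Z^*\pi_k^2)$ converge to independent standard Gaussian vectors $\xi_k\in\mathbb F^{2r}$, independent of the limit in (6.6).

At $\zeta=\mathrm i$, (4.5) and (2.2) give, for admissible functions $D'$ of $\widetilde B$,

$$\operatorname{tr}D'\mathsf W=\frac{\mathfrak h-h_*}{q(1+p_B)}\operatorname{tr}D'+O_\prec(N^{-0.49}).$$

By (4.10), it follows that $-\mathsf N(\operatorname{tr}\mathcal M)\mathsf N=s_N(\mathrm i)I_{2r}+o_P(1)$ at this point.

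Now fix a real $t$, which is almost surely not one of the $\mathfrak a_k$. Formula (4.12) becomes

$$-\mathsf NX_0^*\mathcal M(E_++t\ell)X_0\mathsf N=s_N(\mathrm i)I+\sum_k\Big(\frac{\xi_k^N\xi_k^{N*}}{y_k-t}-\frac{\mathbb E_Z\,\xi_k^N\xi_k^{N*}}{y_k-\mathrm i}\Big)+o_P(1).$$

The $\pi_k^a$ are images of the orthonormal vectors $\mathbf u_k$ under bounded operators. On $\{y_m<t-1\}$, the conditional mean and variance of the sum over $k>m$ are therefore $O(\sum_{k>m}(1+y_k^2)^{-1})$. By (6.5) and (6.6), the left side converges in distribution to

$$\mathcal G(t)=s_0I+\sum_k\Big(\frac{\xi_k\xi_k^*}{\mathfrak a_k-t}-\frac{I}{\mathfrak a_k-\mathrm i}\Big),$$

jointly for finitely many $t$ and jointly with $(y_k)$. This is a matrix version of the Airy–Green function of [9].

In particular $\Delta=O_P(N^{-1/3})$ in Lemma 4.7. After multiplication by $\mathsf N$ on both sides, the term $\mathsf C$ and the error in that lemma are $o_P(1)$. The deterministic diagonal converges to $-\operatorname{diag}(w_j)$.

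Let $\mathcal G_{\mathbf w}$ be the principal submatrix of $\mathcal G$ indexed by the finite $w_j$. The matrix $\mathcal G_{\mathbf w}(t)-\operatorname{diag}\mathbf w$ is almost surely invertible. Indeed, given everything else, its determinant is a nonzero polynomial in $\xi_1,\dots,\xi_{2r}$. Taking a Schur complement in the diverging entries gives, jointly in $t$,

$$\widehat n(E_++t\ell)-n\Longrightarrow\#\{k:\mathfrak a_k>t\}+n_-\big(\mathcal G_{\mathbf w}(t)-\operatorname{diag}\mathbf w\big).\tag{6.7}$$

It remains to recognize this limit. For the Gaussian ensemble $H_N$, put $\ell=N^{-2/3}$ and $s_N(\zeta)=N^{1/3}(1-\operatorname{tr}(2+\ell\zeta-H_N)^{-1})$. The first part of (6.4) holds by [18]. The second follows from [8, Theorem 1.1]. At $z=2+\mathrm i\eta$ with small $\eta$, that theorem bounds the $L^2$ distance between the empirical and semicircle Stieltjes transforms by $C/(N\eta)$.

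Let $\Theta=\operatorname{diag}(1+w_jN^{-1/3})$, over the finite $w_j$. By invariance, the spike directions may be taken to be an independent Haar frame $X_0$. Two Schur complements show that the number of eigenvalues of $H_N+X_0\Theta X_0^*$ above $x$ is

$$\#\{k:\lambda_k(H_N)>x\}+n_-\big(\Theta^{-1}-X_0^*(x-H_N)^{-1}X_0\big).$$

At $x=2+t\ell$, the last matrix multiplied by $N^{1/3}$ is

$$-\operatorname{diag}\mathbf w+N^{1/3}\big(1-X_0^*(x-H_N)^{-1}X_0\big)+o(1).$$

The argument above applies to it, with $\pi_k$ the orthonormal eigenvectors of $H_N$. So the counting function of the spiked Gaussian ensemble has the same limit (6.7). Joint distribution functions of ordered eigenvalues are determined by counting functions, and the spiked Gaussian ensemble converges to $(\mathfrak a_k^{\mathbf w})$ by [6]. This proves Theorem 3.3. ∎
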